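\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\CC{\mathbb{C}}
\newcommand\B{\mathbf{B}}
\newcommand\OC{\mathcal{O}}
\newcommand\HC{\mathcal{H}}
\newcommand\EC{\mathcal{E}}
\newcommand\dR{\mathrm{dR}}
\newcommand\HK{\mathrm{HK}}
\newcommand\st{\mathrm{st}}
\newcommand\FF{\mathrm{FF}}
\newcommand\proet{\textup{pro\'et}}
\newcommand\gr{\operatorname{gr}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\Frac{\operatorname{Frac}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{The}[Def]{Theorem}
\newtheorem{Cor}[Def]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Def]{Remark}

\title{The $C_{\mathrm{st}}$ conjecture for projective families and for open subspaces}
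\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We first show that the total space of a smooth projective family over a small $p$-adic polydisc, of any dimension, satisfies the $C_{\st}$ conjecture of Colmez and Nizio{\l} exactly when its period maps are constant. This answers a question of Colmez, Nizio{\l} and Shao. The obstructions that remain once the period maps are constant are derivations of negative degree of the Hodge algebra of a fibre, so it is even enough that one fibre be projective or have smooth projective reduction. Using the algebraicity of complex period maps, we then treat projective families over any smooth dagger affinoid. Finally, we show that the conjecture fails for a union of three rational subdomains of the bidisc, and for the tube of an open subset of the special fibre of an abelian surface with good reduction.
\end{abstract}

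\maketitle
\tableofcontents

\section{Introduction}

The $C_{\st}$ conjecture of Colmez and Nizio{\l} expresses the $p$-adic pro-\'etale cohomology of a smooth analytic variety in terms of its de Rham and Hyodo--Kato cohomologies. In \cite{CN5} they prove it for proper varieties, Stein varieties, dagger affinoids, analytifications of algebraic varieties, almost proper varieties, and products of a proper variety with a Stein variety. Colmez, Nizio{\l} and Shao showed in \cite{CNS} that it is false in general: the total space of a smooth proper family over a small disc satisfies it only if the period maps are constant. Over a disc this condition is also sufficient. Over a bidisc it is not, as they show with a family of analogues of non-K\"ahler elliptic surfaces, and they leave open whether a projective family can behave in the same way \cite[\S1]{CNS}. We prove that it cannot, over a polydisc and then over any smooth dagger affinoid. We also give two counterexamples to the conjecture in which no family appears.

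\subsection{Statement of the main theorems}

Let $K$ be a complete discretely valued field of characteristic $0$, with perfect residue field $k$ of characteristic $p$. Put $C=\widehat{\overline K}$ and $\breve C=W(\overline k)[\frac1p]$. For a smooth dagger variety $X$ over $K$, set
\begin{align*}
\HK^{r,i}(X)&=(H^i_{\HK}(X_C)\widehat\otimes_{\breve C}\B^+_{\st})^{N=0,\varphi=p^r},\\
F^{r,i}(X)&=H^i\big(F^r(R\Gamma_{\dR}(X)\widehat\otimes_K\B^+_{\dR})\big).
\end{align*}
We say that $X$ \emph{satisfies $C_{\st}$ in degree $i$} if, for all $r\ge i$, the sequence
\begin{equation}\label{Cst}
0\to H^i_{\proet}(X_C,\Q_p(r))\to \HK^{r,i}(X)\oplus F^{r,i}(X)\to H^i_{\dR}(X)\widehat\otimes_K\B^+_{\dR}\to0
\end{equation}
is exact, and that it \emph{satisfies $C_{\st}$} if this holds for all $i$. This is the property predicted by \cite[Conj.~1.4]{CN5}.

Let $f:\mathcal X\to\mathcal S$ be a smooth proper morphism of smooth rigid varieties, and let $\HC^i$ be its relative de Rham cohomology. A \emph{small polydisc} is an open or dagger polydisc $S\subset\mathcal S$ on which the Gauss--Manin connections of all the $\HC^i$ are trivial. Every point of $\mathcal S(K)$ is the centre of one. Over $S$, the Hodge filtration of $\HC^i$ becomes a varying filtration of a fixed vector space: this is the \emph{period map in degree $i$}. It is constant if and only if the Higgs field
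\[
\theta_i:\gr^a_F\HC^i\to\Omega^1\otimes\gr_F^{a-1}\HC^i
\]
vanishes on $S$ for all $a$.

\begin{The}\label{local}
Suppose that $f$ is projective, and let $S$ be a small polydisc of any dimension. Then $X=f^{-1}(S)$ satisfies $C_{\st}$ in degree $i$ if and only if the period maps in degrees $i-1$ and $i$ are constant.
\end{The}

For $\dim S=1$ this is the criterion of \cite{CNS}, which needs no projectivity. If all degrees are considered together, a condition on a single fibre suffices.

\begin{The}\label{kahler}
Let $f$ be smooth and proper, and let $S$ be a small polydisc. Suppose that the fibre over the centre of $S$ is projective, or has a smooth formal model with projective special fibre. Then $X=f^{-1}(S)$ satisfies $C_{\st}$ if and only if all the period maps are constant.
\end{The}

In the second case no fibre needs to be algebraic. For projective families, the result also holds over a base that is not small.

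\begin{The}\label{global}
Let $S$ be a smooth dagger affinoid and let $f:X\to S$ be smooth and projective. If all the Higgs fields of $f$ vanish, then $X$ satisfies $C_{\st}$.
\end{The}

The counterexamples of \cite{CNS} are fibred in proper varieties of positive dimension. The next two contain no such subvariety.

\begin{The}\label{opens}
The following smooth quasi-compact dagger surfaces do not satisfy $C_{\st}$, either in degree $1$ or in degree $2$:
\begin{enumerate}
\item the open subset
\[
\{|x|=1\}\ \cup\ \{|y|=1\}\ \cup\ \{|y^2-x^3-p|\le|6p^3|\}
\]
of the closed unit bidisc;
\item the tube of $E\times(E\setminus\Sigma)$ in $\mathcal A_K$, where $E$ is an elliptic curve over $k$, $\Sigma\subset E$ is a reduced finite subscheme of length at least $2$, and $\mathcal A$ is an abelian scheme over $\OC_K$ with special fibre $E\times E$ and geometrically simple generic fibre.
\end{enumerate}
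\end{The}

Abelian schemes as in (2) exist over every $K$. It follows from (1) that every smooth dagger variety of dimension at least $2$ has a quasi-compact open subset violating the conjecture.

\subsection{Proof of Theorems \ref{local} and \ref{kahler}}

Let $Y$ be the central fibre. Restriction identifies $H^*_{\dR}(X)$ with $H^*_{\dR}(Y)$ and, as in \cite{CNS}, the conjecture for $X$ amounts to the equality of the two Hodge filtrations. We compute the filtration of $X$ by filtering each complex $\Omega_X^{\ge a}$ according to the number of differentials that come from $S$. The first differential of the resulting spectral sequence is the Gauss--Manin connection, and it accounts for the period map. The problem is to control the others.

If $f$ is projective, they vanish by Deligne's Lefschetz argument \cite{De68}, applied to all the $\Omega_X^{\ge a}$ at once. In general, when the period maps are constant, the first non-zero differential gives a derivation
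\[
\delta_s:H^b(Y,\Omega^a_Y)\to\Omega^s(S)^{d=0}\otimes_KH^{b+1}(Y,\Omega_Y^{a-s}),\qquad s\ge2,
\]
of the Hodge algebra of $Y$. An argument of Blanchard \cite{Bl} excludes such derivations as soon as this algebra satisfies hard Lefschetz for some class of degree $2$.

\begin{Rem}
This class does not have to be of type $(1,1)$. That is why projective reduction suffices: the crystalline class of an ample line bundle on the special fibre need not lie in $F^1H^2_{\dR}(Y)$, but $p$-adic Hodge theory still transfers the Lefschetz property from the de Rham algebra to the Hodge algebra.
\end{Rem}

\subsection{Global result}

Over a general affinoid the Gauss--Manin connections are not trivial, and $X$ no longer has the cohomology of a fibre. We show that a projective family with vanishing Higgs fields is pulled back from an algebraic family, over a smooth base, with finite monodromy. This uses the theorem of Bakker--Brunebarbe--Tsimerman \cite{BBT} and Popescu's theorem \cite{Po}. After a finite \'etale cover of $S$, the cohomology of $X$ is then a quotient of that of the product of a Stein variety and a proper variety, for which the conjecture is known.

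\subsection{Proof of Theorem \ref{opens}}

The conjecture forces the sum of the Frobenius slopes on $H^1$ to be at most the dimension of the space of classes of closed $1$-forms. In both examples there are too few $1$-forms. In the first, they all extend to the bidisc by Hartogs' phenomenon. In the second, they all extend to $\mathcal A_K$, because the projection of the special fibre to $E$ does not lift.

\medskip
\textbf{Notation and conventions.}
Varieties are separated, taut and countable at infinity. Partially proper rigid varieties carry their canonical dagger structure. Smooth morphisms have pure relative dimension. A proper morphism is \emph{projective} if its source carries a line bundle that is ample on every fibre. We write $F^aH^j_{\dR}(X)$ for the image of $H^j(X,\Omega_X^{\ge a})$ in $H^j_{\dR}(X)$. The property $C_{\st}$ can be checked on connected components and is unchanged by a finite extension of $K$.

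\section{Acyclicity}

We recall here how the conjecture translates into a property of vector bundles on the Fargues--Fontaine curve $X_{\FF}$, and we record how this property behaves under morphisms. All varieties in this section are smooth dagger varieties with finite-dimensional de Rham cohomology. By \cite[Th.~A]{GK}, this includes the complement of a quasi-compact open subset, possibly empty, in a smooth quasi-compact dagger variety.

\subsection{The bundles $\EC^j(X)$}

The Hyodo--Kato cohomology $H^j_{\HK}(X_C)$ is a $(\varphi,N)$-module over $\breve C$, and there is a functorial isomorphism \cite{CN4}
\begin{equation}\label{HKiso}
H^j_{\HK}(X_C)\otimes_{\breve C}C\simeq H^j_{\dR}(X)\otimes_KC.
\end{equation}
Together with the Hodge filtration, these data form a filtered $(\varphi,N)$-module. Let $\EC^j(X)$ be the associated vector bundle on $X_{\FF}$ \cite{FF}. It is the bundle of the $\varphi$-module $H^j_{\HK}(X_C)$, modified at the point $\infty$ by the lattice $F^0(H^j_{\dR}(X)\otimes_K\B_{\dR})$. Its degree is
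\begin{equation}\label{degree}
\deg\EC^j(X)=t^j_H(X)-t^j_N(X),
\end{equation}
where $t_H^j(X)=\sum_aa\dim\gr^a_FH^j_{\dR}(X)$, and $t_N^j(X)$ is the sum of the Frobenius slopes of $H^j_{\HK}(X_C)$, counted with multiplicity.

\begin{Def}
The variety $X$ is \emph{$j$-acyclic} if $H^1(X_{\FF},\EC^j(X))=0$.
\end{Def}

\begin{The}[{\cite{CN5}; see also \cite[\S\S1--2]{CNS}}]\label{CN}\leavevmode
\begin{enumerate}
\item The variety $X$ satisfies $C_{\st}$ in degree $i$ if and only if it is $(i-1)$-acyclic and $i$-acyclic.
\item If $X$ is proper, then $\EC^j(X)$ is semistable of slope $0$ for all $j$.
\item The product of a proper variety and a Stein variety satisfies $C_{\st}$.
\end{enumerate}
\end{The}

More precisely, by \cite[Cor.~7.9]{CN5}, the sequence \eqref{Cst} is exact in the middle, its first map has kernel $H^1(X_{\FF},\EC^{i-1}(X))$, and its second map has cokernel $H^1(X_{\FF},\EC^i(X))$, up to Tate twist. This rests on the comparison between pro-\'etale and syntomic cohomology of \cite{CN4}, which uses the period morphism of \cite{CN17} in the geometric form constructed by Gilles \cite{Gi}.

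\subsection{Functoriality}

Parts (2) and (4) of the next lemma are essentially in \cite[\S2]{CNS}.

\begin{Lem}\label{funct}\leavevmode
\begin{enumerate}
\item If $X$ is $j$-acyclic, then $t_H^j(X)\ge t_N^j(X)$.
\item Let $g:X\to Z$ be a morphism such that $g^*:H^j_{\dR}(Z)\to H^j_{\dR}(X)$ is surjective. If $Z$ is $j$-acyclic, so is $X$.
\item Let $X'\to X$ be a torsor under a finite group $G$. If $X'$ is $j$-acyclic, so is $X$.
\item Let $Y\to X$ be a morphism inducing an isomorphism on $H^j_{\dR}$, with $Y$ proper. Then $X$ is $j$-acyclic if and only if this isomorphism identifies the two Hodge filtrations.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) A vector bundle on $X_{\FF}$ is a sum of stable bundles $\OC(\lambda)$, and $H^1(X_{\FF},\OC(\lambda))=0$ if and only if $\lambda\ge0$ \cite{FF}. Now use \eqref{degree}.

(2) The map $\EC^j(Z)\to\EC^j(X)$ becomes $g^*\otimes\B_{\dR}$ over the completed field at $\infty$, so its cokernel is torsion. The functor $H^1(X_{\FF},-)$ is right exact on coherent sheaves and vanishes on torsion sheaves.

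(3) We have $H^j(X,\Omega^{\ge a})=H^j(X',\Omega^{\ge a})^G$ for all $a$. Taking $G$-invariants is exact, so $H^j_{\dR}(X)=H^j_{\dR}(X')^G$ as filtered spaces. By \eqref{HKiso}, also $H^j_{\HK}(X_C)=H^j_{\HK}(X'_C)^G$. Hence $\EC^j(X)$ is a direct summand of $\EC^j(X')$.

(4) By \eqref{HKiso}, the morphism induces an isomorphism on $H^j_{\HK}$. If the filtrations agree, then $\EC^j(X)\simeq\EC^j(Y)$, and Theorem \ref{CN}(2) applies. Otherwise one of the inclusions $F^aH^j_{\dR}(X)\subset F^aH^j_{\dR}(Y)$ is strict. Then $t_H^j(X)<t_H^j(Y)=t_N^j(Y)=t_N^j(X)$, and we conclude by (1).
\end{proof}

\section{Local result}\label{s:local}

Throughout this section $f:\mathcal X\to\mathcal S$ is smooth and proper of relative dimension $n$, $S$ is a small polydisc, $X=f^{-1}(S)$, and $Y$ is the central fibre. We put $V^i=H^i_{\dR}(Y)$ and identify $\HC^i|_S$ with $\OC_S\otimes_KV^i$ by horizontal transport. When $S$ is a dagger polydisc, all cohomology groups are direct limits over slightly larger open polydiscs.

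The relative Hodge--de Rham spectral sequence of $f$ degenerates, and its terms are locally free and commute with base change (\cite[Th.~8.8]{Sch} and \cite[Th.~10.5.1]{SW}). In particular $R^if_*\Omega^{\ge a}_{X/S}=F^a\HC^i$ is a subbundle of $\HC^i$, and
\[
\gr V=\bigoplus_{a,b}H^b(Y,\Omega^a_Y).
\]
We call $\gr V$, graded by $a+b$, the \emph{Hodge algebra} of $Y$.

\subsection{The Koszul spectral sequence}

Let $L^m\Omega_X^\bullet$ be the ideal generated by $f^*\Omega^m_S$. The graded pieces of the induced filtration on $\Omega_X^{\ge a}$ are
\[
\gr^m_L\Omega_X^{\ge a}=f^{-1}\Omega_S^m\otimes_{f^{-1}\OC_S}\Omega^{\ge a-m}_{X/S}[-m].
\]
Coherent sheaves on $S$ have no higher cohomology. For each $a\in\Z$ we therefore get a spectral sequence
\begin{equation}\label{ss}
E_1^{m,i}(a)=\Gamma(S,\Omega_S^m\otimes F^{a-m}\HC^i)\ \Longrightarrow\ H^{m+i}(X,\Omega_X^{\ge a}),
\end{equation}
whose differential $d_1$ is the Gauss--Manin connection \cite{KO}. The exterior product respects the filtration $L$. So it induces products
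\[
E_s^{m,i}(a)\otimes E_s^{m',i'}(a')\to E_s^{m+m',i+i'}(a+a')
\]
for which $d_s$ satisfies the Leibniz rule. The inclusions $\Omega_X^{\ge a+1}\subset\Omega_X^{\ge a}$ induce morphisms $E_s(a+1)\to E_s(a)$. Note that
\begin{equation}\label{E20}
E_2^{0,i}(a)=\{v\in V^i\mid 1\otimes v\in\Gamma(S,F^a\HC^i)\}\subset F^aV^i.
\end{equation}

\begin{Lem}\label{edge}
Restriction to $Y$ is an isomorphism $H^i_{\dR}(X)\simeq V^i$, and it identifies $F^aH^i_{\dR}(X)$ with $E_\infty^{0,i}(a)$. The variety $X$ is $i$-acyclic if and only if both of the following hold:
\begin{enumerate}
\item the period map in degree $i$ is constant;
\item $E_\infty^{0,i}(a)=E_2^{0,i}(a)$ for all $a$.
\end{enumerate}
\end{Lem}

\begin{proof}
For $a\le0$, the complex $E_1^{\bullet,i}(a)$ is $\Omega^\bullet(S)\otimes V^i$. The Poincar\'e lemma holds on open and on dagger polydiscs. Hence the edge map $H^i_{\dR}(X)\to E_2^{0,i}(a)=V^i$, which is restriction to $Y$, is an isomorphism. For any $a$, the composite $H^i(X,\Omega_X^{\ge a})\to H^i_{\dR}(X)\simeq V^i$ is the edge map of \eqref{ss} followed by the inclusion \eqref{E20}. Its image is thus $E_\infty^{0,i}(a)$.

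By Lemma \ref{funct}(4), $X$ is $i$-acyclic if and only if both inclusions in
\[
E_\infty^{0,i}(a)\subset E_2^{0,i}(a)\subset F^aV^i
\]
are equalities for all $a$. The second is an equality if and only if $\OC_S\otimes F^aV^i\subset F^a\HC^i$. These are subbundles of the same rank, so this means that they are equal.
\end{proof}

\subsection{Projective families}

A \emph{Lefschetz module} is a graded vector space $M=\bigoplus_{i=0}^{2n}M^i$, possibly of infinite dimension, with an endomorphism $\eta$ of degree $2$ such that $\eta^j:M^{n-j}\to M^{n+j}$ is bijective for all $j\ge0$.

\begin{Lem}[\cite{Bl}, \cite{De68}]\label{lefschetz}
A linear map $\delta:M\to M'$ between Lefschetz modules that has degree $-e<0$ and commutes with $\eta$ is zero.
\end{Lem}

\begin{proof}
For $j\ge0$ we have $M^{n-j}=\ker(\eta^{j+1}|_{M^{n-j}})\oplus\eta M^{n-j-2}$. So $M$ is generated under $\eta$ by the elements $x\in M^{n-j}$ with $\eta^{j+1}x=0$. For such an $x$, the element $\delta x\in M'^{\,n-j-e}$ is killed by $\eta^{j+1}$, hence by $\eta^{j+e}$. It is therefore zero.
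\end{proof}

\begin{Pro}\label{degenerate}
If $f$ is projective, the spectral sequences \eqref{ss} degenerate at $E_2$.
\end{Pro}

\begin{proof}
Let $\eta\in H^2(X,\Omega_X^{\ge1})$ be the Chern class of a line bundle that is ample on the fibres. Multiplication by $\eta$ maps $E_s^{m,i}(a)$ to $E_s^{m,i+2}(a+1)$ and commutes with $d_s$. The morphisms of vector bundles
\[
\eta^j:F^a\HC^{n-j}\to F^{a+j}\HC^{n+j}
\]
are isomorphisms. Indeed, this can be checked at classical points, where it follows from GAGA and hard Lefschetz for the Hodge cohomology of a projective variety. Hence $\eta^j$ is an isomorphism of complexes from $E_1^{\bullet,n-j}(a)$ to $E_1^{\bullet,n+j}(a+j)$.

It follows that, for each $m$, the space $M_m=\bigoplus_{i,a}E_2^{m,i}(a)$, graded by $i$, is a Lefschetz module. Suppose that $E_s=E_2$ for some $s\ge2$. Then $d_s$ is a map $M_m\to M_{m+s}$ of degree $1-s<0$ that commutes with $\eta$. It vanishes by Lemma \ref{lefschetz}, so $E_{s+1}=E_2$.
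\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
By Proposition \ref{degenerate}, condition (2) of Lemma \ref{edge} always holds. So $X$ is $j$-acyclic if and only if the period map in degree $j$ is constant. Apply Theorem \ref{CN}(1).
\end{proof}

\subsection{Higher obstructions}

We no longer assume that $f$ is projective. We assume instead that all the period maps are constant, so that $E_1^{m,i}(a)=\Omega^m(S)\otimes F^{a-m}V^i$ and $d_1=d\otimes1$. Put $Z^m=\Omega^m(S)^{d=0}$.

For $m\ge1$, the cocycles in $E_1^{m,i}(a)$ form the space $Z^m\otimes F^{a-m}V^i$. By the Poincar\'e lemma, the coboundaries form the space $Z^m\otimes F^{a-m+1}V^i$. Hence
\begin{equation}\label{E2}
E_2^{0,i}(a)=F^aV^i,\qquad E_2^{m,i}(a)=Z^m\otimes\gr^{a-m}V^i\quad(m\ge1).
\end{equation}
The products are induced by those of $\Omega^\bullet(S)$ and $V$.

\begin{Pro}\label{derivation}
Let $s\ge2$, and suppose that $E_s(a)=E_2(a)$ for all $a$.
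\begin{enumerate}
\item The differentials $d_s:E_s^{0,i}(a)\to E_s^{s,i-s+1}(a)$ induce maps
\[
\delta_s:\gr^aV^i\to Z^s\otimes\gr^{a-s}V^{i-s+1}.
\]
\item For every linear form $\ell:Z^s\to K$, the map $(\ell\otimes1)\circ\delta_s$ is a graded derivation of $\gr V$, of degree $1-s$, that vanishes on $\gr V^1$.
\item If $\delta_s=0$, then $E_{s+1}(a)=E_2(a)$ for all $a$.
\end{enumerate}
\end{Pro}

\begin{proof}
(1) By \eqref{E2}, the morphism $E_2(a+1)\to E_2(a)$ is the inclusion $F^{a+1}V\subset F^aV$ in column $0$, and it is zero in the other columns. It commutes with $d_s$, so $d_s:F^aV^i\to E_s^{s,i-s+1}(a)$ kills $F^{a+1}V^i$.

(2) Put $\delta=(\ell\otimes1)\circ\delta_s$. For $x\in F^aV^i$ and $y\in F^{a'}V^{i'}$ we have $d_s(xy)=d_s(x)y+(-1)^ix\,d_s(y)$. Moving $x$ past an $s$-form introduces the sign $(-1)^{is}$. In $\gr V$ we thus get
\[
\delta(xy)=\delta(x)y+(-1)^{i(s-1)}x\,\delta(y).
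\]
Moreover $\gr^aV^1=0$ for $a>1$, while $\gr^{a-s}V=0$ for $a\le1$. So $\delta$ vanishes on $\gr V^1$.

(3) For $m\ge1$, a form $\omega\in Z^m$ gives a cocycle $f^*\omega$ of $L^m\Omega_X^{\ge m}$. Its class in $E_2^{m,0}(m)$ is therefore killed by all the differentials. By \eqref{E2}, the space $E_2^{m,i}(a)$ is spanned by products of such classes with elements of $E_2^{0,i}(a-m)$. By the Leibniz rule, if $d_s$ vanishes in column $0$, it vanishes everywhere.
\end{proof}

Thus $\delta_2$ is always defined, and $\delta_{s+1}$ is defined when $\delta_2,\dots,\delta_s$ vanish. Lemma \ref{edge} and Theorem \ref{CN}(1) now give a criterion for an arbitrary smooth proper family.

\begin{Cor}\label{criterion}
The variety $X$ satisfies $C_{\st}$ if and only if all the period maps are constant and $\delta_2,\delta_3,\dots$ vanish successively.
\end{Cor}

\begin{Rem}
The map $\delta_s$ is zero for $s>\min(\dim S,n)$. Over a disc we therefore find only the condition on period maps, as in \cite{CNS}. Over a bidisc there is one more obstruction, with values in $2$-forms on the base, in agreement with the non-K\"ahler example given there.
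\end{Rem}

\subsection{The Lefschetz property}

We say that a finite-dimensional graded-commutative algebra $H=\bigoplus_{i=0}^{2n}H^i$ has the \emph{Lefschetz property} if multiplication by some $\lambda\in H^2$ makes it a Lefschetz module. The suitable $\lambda$ form a Zariski open subset of the affine space $H^2$. In characteristic $0$, the property is therefore invariant under extension of the ground field.

\begin{Lem}\label{HL}
If $Y$ is projective, or has a smooth formal model with projective special fibre, then $\gr V$ has the Lefschetz property.
\end{Lem}

\begin{proof}
The projective case is classical. In the other case, $V$ is isomorphic as a graded algebra to the crystalline cohomology of the special fibre, tensored with $K$ \cite{BO}. So $V$ has the Lefschetz property, by hard Lefschetz in crystalline cohomology (\cite{KM} over finite fields, and by specialization in general).

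Put $H=H^*_{\textup{\'et}}(Y_C,\Q_p)$. The comparison isomorphism
\[
H\otimes_{\Q_p}\B_{\dR}\simeq V\otimes_K\B_{\dR}
\]
of \cite[Cor.~1.8]{Sch} is an isomorphism of filtered modules. It is multiplicative, because it is induced by morphisms of sheaves of differential graded algebras. Hence $H$ has the Lefschetz property. Passing to associated graded algebras gives $H\otimes C[t^{\pm1}]\simeq\gr V\otimes C[t^{\pm1}]$. Setting $t=1$, we obtain an isomorphism of graded algebras $H\otimes C\simeq\gr V\otimes C$, and the lemma follows.
\end{proof}

The next argument is due to Blanchard \cite{Bl}; its formulation in terms of derivations is that of Meier \cite{Me}.

\begin{Lem}\label{blanchard}
Suppose that $H=\gr V$ has the Lefschetz property. Then every graded derivation $\delta$ of $H$ that has degree $-e<0$ and vanishes on $H^1$ is zero.
\end{Lem}

\begin{proof}
We may assume $n\ge1$. Let $\lambda$ be a Lefschetz class. By Lemma \ref{lefschetz} it suffices to show that $\delta\lambda=0$. This is clear if $e>2$.

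If $e=2$, then $0=\delta(\lambda^{n+1})=(n+1)\lambda^n\delta\lambda$. Since $\delta\lambda\in H^0$, we get $\delta\lambda=0$.

If $e=1$, then for every $x\in H^1$ we have $x\lambda^n=0$ and $\delta x=0$. Hence $n\,x\,\lambda^{n-1}\delta\lambda=0$. By Serre duality for $Y$ \cite{vdP}, an element of $H^{2n-1}$ killed by all of $H^1$ is zero. So $\lambda^{n-1}\delta\lambda=0$, and $\delta\lambda=0$ because $\delta\lambda\in H^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kahler}]
Constancy of the period maps is necessary by Corollary \ref{criterion}. Suppose that they are constant. Proposition \ref{derivation}(2) and Lemmas \ref{HL} and \ref{blanchard} show, by induction on $s$, that all the $\delta_s$ vanish. We conclude by Corollary \ref{criterion} again.
\end{proof}

\section{Global result}

We now prove Theorem \ref{global}. We first collect two facts about algebraic families, and then show that an analytic family with vanishing Higgs fields comes from an algebraic family with the same property.

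\subsection{Algebraic families}

We use the following consequence of \cite[Th.~1.1]{BBT}. The period map of a polarized integral variation of Hodge structure on a complex algebraic variety $B$ is the composite of a dominant algebraic morphism $B\to P$ and a closed analytic immersion of $P$ into the quotient of the period domain.

\begin{Lem}\label{algebraic}
Let $B$ be a smooth geometrically connected affine variety over $K$, and let $\mathcal Y\to B$ be smooth and projective.
\begin{enumerate}
\item If $\theta_i\ne0$, there is a non-constant $h\in\overline K(B)$ such that $dh$ is a $\overline K(B)$-linear combination of the matrix coefficients of $\theta_i$.
\item Suppose that all the $\theta_i$ vanish. Then, after a finite extension of $K$, there are a connected finite \'etale Galois cover $B'\to B$, a smooth projective variety $Z$ containing $\mathcal Y\times_BB'$ as an open subset, and subspaces $W^i\subset H^i_{\dR}(Z)$ for which the horizontal maps $\OC_{B'}\otimes W^i\to\HC^i|_{B'}$ are isomorphisms.
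\end{enumerate}
\end{Lem}

\begin{proof}
The family is defined over a finitely generated subfield $K_0\subset K$. Fix an embedding of its algebraic closure $\overline K_0\subset\overline K$ in $\CC$.

(1) Let $\pi:B_\CC\to P$ be the algebraic factor of the period map in degree $i$. Locally on $B(\CC)$, the period map lifts to the period domain, and the differential of the lift is $\theta_i$. The fibres of the lift and those of $\pi$ have the same connected components, so $\ker d\pi=\ker\theta_i$ at a general point. As $\theta_i\neq0$, we have $\dim P>0$. The pullback $h$ of a non-constant rational function on $P$ then has the required property over $\CC$.

Write $h=u/v$, where $u$ and $v$ lie in the complexification of a finite-dimensional $K_0$-space of regular functions on $B$. Consider the pairs $(u,v)$ in this space for which $v\,du-u\,dv$ is non-zero and lies, at the generic point, in the span of the coefficients of $\theta_i$. They form a locally closed subvariety defined over $K_0$. It has a point over $\CC$, hence also over $\overline K_0$.

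(2) The Hodge filtration is horizontal, and so is its complex conjugate. Hence the Hodge decomposition and the Hodge metric are horizontal. The monodromy group preserves a lattice and a positive definite Hermitian form, so it is finite. Let $B'$ be the Galois cover that trivializes the monodromy in all degrees. It is defined over $\overline K_0$.

Enlarge $K$ so that $B'$ and its Galois group are defined over $K$ and $B'$ has a rational point $b$. Let $Z$ be a smooth projective compactification of $\mathcal Y\times_BB'$. By the global invariant cycle theorem \cite[Th.~4.1.1]{De71}, the image of $H^i_{\dR}(Z)\to H^i_{\dR}(\mathcal Y_b)$ is the monodromy-invariant part, which is everything. Take for $W^i$ a complement of the kernel. A horizontal map of vector bundles on $B'$ that is an isomorphism at $b$ is an isomorphism.
\end{proof}

\subsection{Algebraization}

\begin{Pro}\label{algebraization}
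Let $S$ be a smooth connected dagger affinoid with $S(K)\neq\emptyset$, and let $f:X\to S$ be smooth and projective with vanishing Higgs fields. Then $f$ is the pullback, along a morphism $S\to B^{\rm an}$, of a smooth projective algebraic family $\mathcal Y\to B$ with vanishing Higgs fields, where $B$ is smooth, affine and geometrically connected.
\end{Pro}

\begin{proof}
The ring $A=\OC(S)$ is a regular Noetherian domain, and it remains a domain after any finite extension of $K$. By relative ampleness and GAGA \cite{Con}, applied over an affinoid neighbourhood of $S$, the variety $X$ is the analytification of a smooth projective $A$-scheme. This scheme descends to a smooth projective scheme $\mathcal Y_0$ over a finitely generated $K$-subalgebra $R_0\subset A$.

We claim that the Higgs fields of $\mathcal Y_0$ vanish at the generic point of $\Spec R_0$. Suppose that $\theta_i$ does not. We apply Lemma \ref{algebraic}(1) over a smooth affine open subset of $\Spec R_0$. After a finite extension of $K$, we obtain $h\in\Frac R_0\subset\Frac A$, transcendental over $K$, such that $dh$ is a linear combination of the coefficients of $\theta_i$.

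The formation of $\theta_i$ commutes with analytification and base change. So its coefficients pull back to zero on a non-empty Zariski open subset of $S$, and the meromorphic function $h$ on $S$ has zero differential. It is then constant near some classical point, with a value that is algebraic over $K$. By analytic continuation $h$ is algebraic over $K$. This contradiction proves the claim.

The variety $\Spec R_0$ may be singular. However, $A$ is regular and $K$ has characteristic $0$, so $A$ is a filtered colimit of smooth $K$-algebras by Popescu's theorem \cite{Po}. Hence the inclusion $R_0\subset A$ factors through a smooth $K$-algebra $R$, which we may take to be a domain. Put $B=\Spec R$ and $\mathcal Y=\mathcal Y_0\otimes_{R_0}R$. The variety $B$ is connected and has a rational point, so it is geometrically connected. The map $R_0\to R$ is injective. The Higgs fields of $\mathcal Y$ therefore vanish at the generic point of $B$, hence everywhere.
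\end{proof}

\subsection{Proof of Theorem \ref{global}}

We may enlarge $K$, and assume that $S$ is connected and has a rational point. Let $\mathcal Y\to B$ be as in Proposition \ref{algebraization}, and let $B'$, $Z$ and $W^i$ be as in Lemma \ref{algebraic}(2). Put $S'=S\times_{B^{\rm an}}B'^{\rm an}$ and $X'=X\times_SS'$. Then $S'$ is a smooth dagger affinoid, and we have a morphism $X'\to Z^{\rm an}$.

Choose cocycles representing the pullbacks to $X'$ of bases of the $W^i$. Multiplication by these cocycles defines a morphism of filtered complexes
\[
\bigoplus_i\Omega^\bullet(S')\otimes W^i[-i]\to R\Gamma_{\dR}(X'),
\]
where the source is filtered by the degree of forms and the target by the filtration $L$ of Section \ref{s:local}. By the choice of the $W^i$, it is an isomorphism on the terms $E_1$. Hence
\begin{equation}\label{LH}
H^*_{\dR}(S')\otimes W^*\xrightarrow{\ \sim\ }H^*_{\dR}(X').
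\end{equation}

Present $S'$ as a closed subspace of a dagger unit polydisc. For $\rho\in|\overline K^\times|$ with $\rho>1$ close to $1$, the same equations define a smooth Stein subvariety $S'_\rho$ of the open polydisc of radius $\rho$. It is the complement of a quasi-compact open subset in a smooth dagger affinoid, so its de Rham cohomology is finite-dimensional \cite[Th.~A]{GK}. The space $H^*_{\dR}(S')=\varinjlim_\rho H^*_{\dR}(S'_\rho)$ is also finite-dimensional. We can thus fix $\rho$ so that $H^*_{\dR}(S'_\rho)\to H^*_{\dR}(S')$ is surjective.

By \eqref{LH}, the morphism $X'\to S'_\rho\times Z^{\rm an}$ is then surjective on de Rham cohomology. The product $S'_\rho\times Z^{\rm an}$ has finite-dimensional de Rham cohomology by the K\"unneth formula, and it is $j$-acyclic for all $j$ by Theorem \ref{CN}. So is $X'$ by Lemma \ref{funct}(2), and so is $X$ by Lemma \ref{funct}(3). Theorem \ref{CN}(1) finishes the proof. \qed

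\begin{Cor}
Let $f:X\to S$ be a smooth projective morphism of smooth dagger varieties. The Higgs fields of $f$ vanish if and only if $f^{-1}(S_0)$ satisfies $C_{\st}$ for every dagger affinoid open subset $S_0\subset S$.
\end{Cor}

\begin{proof}
One direction is Theorem \ref{global}. For the other, every classical point of $S$ has a neighbourhood that is a small dagger polydisc over its residue field. By Theorem \ref{local}, the Higgs fields vanish on this neighbourhood.
\end{proof}

\section{Open subspaces}

It remains to prove Theorem \ref{opens}. By Theorem \ref{CN}(1) and Lemma \ref{funct}(1), it suffices in each case to show that $t_H^1(X)<t_N^1(X)$. Note that $t^1_H(X)$ is the dimension of $F^1H^1_{\dR}(X)$, the space of classes of closed $1$-forms on $X$.

\subsection{An open subset of the bidisc}

In the dagger unit bidisc $\mathbb D^2$, put
\[
W=\{|x|=1\}\cup\{|y|=1\},\qquad T=\{|y^2-x^3-p|\le|6p^3|\},\qquad X=W\cup T.
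\]
Let $\Gamma$ be the projective elliptic curve $y^2=x^3+p$ over $K$, and put $A=\Gamma\cap\mathbb D^2\subset T$.

\begin{Lem}\label{H1}
The dagger affinoid $T$ is connected and meets $W$. The inclusions $A\subset\Gamma$ and $A\subset X$ induce isomorphisms on $H^1_{\dR}$.
\end{Lem}

\begin{proof}
We have $\Gamma=A\cup D$, where $A=\{|y|\le1\}$ and $D=\{|y|\ge1\}$. In the coordinates $z=x/y$ and $w=1/y$, the equation of $\Gamma$ is $w=z^3+pw^3$, and $D$ is defined by $|z|,|w|\le1$. By Hensel's lemma, $w$ is an overconvergent power series in $z$. So $z$ identifies $D$ with the dagger unit disc, and $A\cap D=A\cap W$ with the circle $|z|=1$.

The Mayer--Vietoris sequence shows that $A$ is connected, and it gives an exact sequence
\[
0\to H^1_{\dR}(\Gamma)\to H^1_{\dR}(A)\to H^1_{\dR}(A\cap W)\to H^2_{\dR}(\Gamma)\to0.
\]
The last two spaces have dimension $1$. Hence $H^1_{\dR}(\Gamma)\simeq H^1_{\dR}(A)$, and the restriction $H^1_{\dR}(A)\to H^1_{\dR}(A\cap W)$ is zero.

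Let $\Delta$ be the dagger disc $|u-1|\le|p|^2$. Using the logarithm, one sees that $u\mapsto u^6$ is an isomorphism from $\Delta$ to the dagger disc $|v-1|\le|6p^2|$. So $((x,y),u)\mapsto(u^2x,u^3y)$ is an isomorphism $A\times\Delta\simeq T$, and it identifies $(A\cap W)\times\Delta$ with $T\cap W$. It follows that $T$ and $T\cap W$ are connected and non-empty, that $H^1_{\dR}(T)\simeq H^1_{\dR}(A)$, and that $H^1_{\dR}(T)\to H^1_{\dR}(T\cap W)$ is zero.

The spaces $H^1_{\dR}$ of the two affinoids defining $W$ are spanned by $dx/x$ and $dy/y$, and these classes are independent on the intersection. Hence $H^1_{\dR}(W)=0$. The Mayer--Vietoris sequence for $X=W\cup T$ now gives $H^1_{\dR}(X)\simeq H^1_{\dR}(T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{opens}(1)]
By Lemma \ref{H1} and \eqref{HKiso}, we have $t_N^1(X)=t_N^1(\Gamma)=1$.

A function on $W$ has a Laurent expansion on $|x|=|y|=1$ with no negative power of $x$ or of $y$. So $\OC(W)=\OC(\mathbb D^2)$. The restriction $\OC(X)\to\OC(W)$ is injective, because $T$ is smooth, connected and meets $W$. Hence $\OC(X)=\OC(\mathbb D^2)$. Every closed $1$-form on $X$ therefore extends to a closed $1$-form on $\mathbb D^2$, which is exact. Thus $t_H^1(X)=0<t_N^1(X)$.
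\end{proof}

\begin{Cor}
Every smooth dagger variety of dimension $d\ge2$ has a quasi-compact open subset that does not satisfy $C_{\st}$.
\end{Cor}

\begin{proof}
Such a variety has an open subset isomorphic to $\mathbb D^d$ over a finite extension of $K$. Consider $X\times\mathbb D^{d-2}\subset\mathbb D^d$, with $X$ as above. Restriction to $X\times\{0\}$ is an isomorphism on $H^1_{\dR}$, and it maps $F^1$ into $F^1H^1_{\dR}(X)=0$. So again $t_H^1=0$ and $t_N^1=1$.
\end{proof}

\subsection{A tube with good reduction}

We first check that the abelian schemes of Theorem \ref{opens}(2) exist. Let $E$ be an elliptic curve over $\mathbb F_p$. The moduli stack of principally polarized abelian surfaces is smooth of relative dimension $3$ over $\Z$. So the lifts to $\Z_p$ of $E\times E$, with its product polarization, are parametrized by a ball $(p\Z_p)^3$. The lifts whose generic fibre is not geometrically simple lie on countably many proper algebraic subvarieties of the moduli space, and each of these meets the ball in a nowhere dense closed set. By Baire's theorem there is a geometrically simple lift, and we extend its scalars to $\OC_K$.

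Now let $\mathcal A$ and $\Sigma$ be as in the theorem. Put $U=E\times(E\setminus\Sigma)$. Let $\mathcal U$ be the corresponding open formal subscheme of the completion $\widehat{\mathcal A}$, and let $X$ be the tube of $U$, with the dagger structure induced by $\mathcal A_K$.

\begin{Lem}\label{constants}
We have $\OC(X)=K$.
\end{Lem}

\begin{proof}
It suffices to show that $\OC(\mathcal U)=\OC_K$. Let $h\in\OC(\mathcal U)\setminus\OC_K$. As long as the reduction of $h$ is constant, we subtract a constant and divide by a uniformizer. This process stops, since $\OC_K$ is complete and $h\notin\OC_K$. So we may assume that the reduction $\bar h$ is not constant. After enlarging $K$ and subtracting a constant, we may also assume that $\bar h$ has a zero.

Since $E$ is proper, $\bar h$ is pulled back from $E\setminus\Sigma$. The equation $h=0$ thus defines a relative Cartier divisor in $\mathcal U$ whose special fibre is the product of $E$ with a non-empty finite scheme. This fibre is closed in $E\times E$, so the divisor is closed in $\widehat{\mathcal A}$. By Grothendieck's existence theorem it is algebraic. Its generic fibre $D$ is a non-zero effective divisor on $\mathcal A_K$, and $D^2=0$, as one computes on the special fibre. But a non-zero effective divisor on a geometrically simple abelian variety is ample. This is a contradiction.
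\end{proof}

\begin{proof}[Proof of Theorem \ref{opens}(2)]
The bundle $\Omega^1_X$ is trivial of rank $2$. By Lemma \ref{constants} we get $t_H^1(X)\le\dim_K\Omega^1(X)=2$.

The variety $X$ is the generic fibre of a smooth weak formal scheme with special fibre $U$. So its Hyodo--Kato cohomology is the rigid cohomology of $U_{\overline k}$, with its Frobenius \cite[\S4]{CN4}. Let $m\ge2$ be the length of $\Sigma$. The K\"unneth formula and the Gysin sequence give an exact sequence
\[
0\to H^1_{\rm rig}((E\times E)_{\overline k})\to H^1_{\rm rig}(U_{\overline k})\to\breve C(-1)^{m-1}\to0.
\]
The slopes of the first term add up to $2$, and the last term has slope $1$. Hence $t_N^1(X)=m+1\ge3>t_H^1(X)$.
\end{proof}

\begin{Rem}
Neither surface contains a proper curve. The first lies in an affinoid. In the second case, every curve in $\mathcal A_K$ is ample, so its reduction meets $E\times\Sigma$.
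\end{Rem}

\end{document}
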